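# A monomial section for the boundary of the Milnor fiber of Hirzebruch singularities

Claude

*Autonomous unpublished manuscript*

Mathematics subject classification: 14J17, 32S25, 57M25.

**Abstract.** Michel, Pichon and Weber proved that the boundary $L$ of the Milnor fiber of $z^m-x^ky^l$ is a Seifert manifold, and they determined its invariants. We give a short elementary proof of their theorem. One monomial in $x,y$ identifies the base. The argument of a second monomial defines a section outside $2m$ leaves, and its two exponents give both the Seifert pairs and the Euler number. No coprimality assumption on $m,k,l$ is needed. We then recover the plumbing graph of $L$ and its comparison with boundaries of normal singularities.

## 1. Introduction.

In [MPW1], Michel, Pichon and Weber describe the boundary $L$ of the Milnor fiber of the Hirzebruch singularity

$$z^m-x^ky^l=0,\qquad m\ge2,\quad 1\le k\le l,$$

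when $\gcd(m,k,l)=1$. Their main result (theorems 3.1 and 4.1 there) says that $L$ is a Seifert manifold and lists its invariants. We reprove it here for all $m,k,l$ in the above range.

Most of the work in [MPW1] goes into the Euler number. The manifold is cut into two mapping tori. Each is closed up with the help of Nielsen invariants and a vanishing theorem for the rational Euler number. The pieces are then reassembled by means of a gluing formula, an intersection number and a comparison of orientations. This last step is written out for pairwise coprime $m,k,l$.

We avoid all these steps by writing down one section which serves on both pieces. Let $k/l=p/q$ in lowest terms, and let $qu-pv=1$. The section is the set where $x^uy^v$ is real and positive. It only remains to compute the winding number of this monomial along two circles.

Several general methods also apply to $L$. The mapping torus method is extended to $z^m-g(x,y)$ in [MPW2]. Némethi and Szilárd [NS] obtain a plumbing graph for any germ from an embedded resolution in dimension three, and Curmi [C] treats Newton non-degenerate germs by toric methods. Flenner, Kaliman and Zaidenberg [FKZ, corollary 3.18] describe the graph at infinity of affine surfaces with a hyperbolic $\mathbf C^*$-action. The rational Euler number alone follows from a fixed point formula for circle actions on 4-manifolds; see Martynchuk and Efstathiou [ME, theorem 2.8]. We use none of these results.

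Some ingredients of the proof are not new. The leaves are those of [MPW1]. The local computation is the classical one for Seifert's fibrations of $S^3$ [S], and monomial changes of coordinates are standard in toric geometry. The book [NS] also treats the germs $h(x^ay^b,z)$, which include ours, and gives direct topological constructions for some composed germs. We have not compared those constructions with ours in detail, and we claim no priority for the description of the base in section 3.

Section 2 fixes conventions. The Seifert structure and its genus are obtained in theorem 3.1, and the other invariants in theorem 4.1. These two proofs use only the definition of the invariants and an Euler characteristic count.

## 2. Seifert invariants and plumbing graphs.

Let $V$ be a closed connected oriented 3-manifold with an effective action of $S^1$ without fixed points. The orbits are the leaves of a Seifert foliation. The base $V/S^1$ is a closed orientable surface, whose genus we denote by $g$.

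Choose a non-empty finite set of leaves containing all the exceptional ones, with disjoint invariant tubular neighborhoods $N_i$. Let $V_0$ be the complement of their interiors, and let $\sigma$ be a section of the action on $V_0$. On $\partial N_i$, oriented as the boundary of $N_i$, let $H$ be an orbit. Orient $\sigma_i=\sigma\cap\partial N_i$ by $\sigma_i\cdot H=1$. Let $\Delta_i$ be a meridian disc of $N_i$, oriented so that the orbits cross it positively. In $H_1(\partial N_i)$ write

$$\partial\Delta_i=\alpha_i\sigma_i+b_iH .$$

Thus $\alpha_i>0$ is the intersection number of $\Delta_i$ with a regular orbit. Let $\beta_i$ be the remainder of $b_i$ modulo $\alpha_i$, with $0\le\beta_i<\alpha_i$. The normalized **Seifert pairs** are the $(\alpha_i,\beta_i)$, the pair $(1,0)$ standing for a regular leaf. The **integral** and **rational Euler numbers** are

$$e=\sum_i\frac{\beta_i-b_i}{\alpha_i},\qquad e_0=e-\sum_i\frac{\beta_i}{\alpha_i}=-\sum_i\frac{b_i}{\alpha_i}.\tag{1}$$

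They do not depend on the choices made; see [S] and [NR]. The signs are those of [MPW1], for which the Hopf fibration has $e=-1$.

Suppose that $\varphi:V_0\to S^1$ is continuous and satisfies $\varphi(\lambda\cdot P)=\lambda\varphi(P)$. Then $\sigma=\varphi^{-1}(1)$ is a section. Since $\varphi$ has degree $0$ on $\sigma_i$ and degree $1$ on $H$, we have

$$b_i=\deg\,(\varphi|_{\partial\Delta_i}).\tag{2}$$

The following classical facts serve only to draw the consequences 4.2 and 4.3 from the main theorem, as they do in [MPW1]. Let $r$ be the number of exceptional leaves of $V$. A *bamboo* is a linear graph whose vertices have genus zero.

**(A)** $V$ is the boundary of the plumbing along a star whose center has genus $g$ and Euler number $e-r$. Each exceptional leaf contributes a bamboo with Euler numbers $-c_1,\dots,-c_n$, read from the center, where $c_j\ge2$ and

$$\frac{\alpha}{\alpha-\beta}=[c_1,\dots,c_n]=c_1-\frac1{[c_2,\dots,c_n]}.$$

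If $g>0$ or $r\ge3$, then $\pi_1(V)$ is not cyclic and this star is the canonical plumbing graph of $V$. See [O] and [N, corollary 5.7].

**(B)** Suppose that $g>0$ or $r\ge 3$. If $V$ is, as an oriented manifold, the boundary of a normal surface singularity, then $e_0<0$. See [NR] and [N, corollary 6].

**(C)** If $\gcd(m,k,l)=1$, the boundary $\tilde L$ of the normalization of $z^m-x^ky^l=0$ is a lens space, possibly $S^3$. Its fundamental group has order $m/(\gcd(m,k)\gcd(m,l))$. See [H] and [BPV].

## 3. The circle action.

As in [MPW1], the Milnor fiber is taken in a polydisc whose $z$-radius is large enough to impose no condition. Multiplying the coordinates by positive constants, we make the other two radii equal to $1$. Then, for some $t$ with $0<|t|<1$, the Milnor fiber is

$$F=\{(x,y,z):\ z^m=t+x^ky^l,\ |x|\le1,\ |y|\le1\}.$$

It has the complex orientation. Its oriented boundary is $L=M'\cup M''$, where $M'=F\cap\{|x|=1\}$ and $M''=F\cap\{|y|=1\}$.

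**Notations.** Let $d=\gcd(k,l)$, $p=k/d$ and $q=l/d$. Let $u,v$ be the integers defined by

$$qu-pv=1,\qquad 1\le u\le p .$$

Since $0\le qu-1<pq$, we have $0\le v<q$.

The circle acts on $F$, preserving $M'$ and $M''$, by

$$\lambda\cdot(x,y,z)=(\lambda^qx,\ \lambda^{-p}y,\ z).$$

The corner $M'\cap M''$ of $F$ is understood to be rounded equivariantly. The rounding has no effect on what follows, since the invariants of section 2 can be computed with continuous sections.

The two monomials

$$w=x^py^q,\qquad s=x^uy^v$$

are coordinates on $(\mathbf C^*)^2$, with inverse $x=s^qw^{-v}$, $y=s^{-p}w^u$. In these coordinates the action is

$$\lambda\cdot(w,s,z)=(w,\ \lambda s,\ z).\tag{3}$$

**Theorem 3.1.** *The action makes $L$ a connected Seifert manifold, and $z$ is constant on each leaf. The base is the double of the surface*

$$C=\{(w,z):\ z^m=t+w^d,\ |w|\le1\},$$

*and its genus is $(m-1)(d-1)$.*

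**Proof of theorem 3.1.** The action fixes $z$. It has no fixed point on $L$, because $(x,y)\ne(0,0)$ there. By (3) it is free where $xy\neq0$. The rest of $L$ consists of the $2m$ orbits

$$K'_\zeta=S^1\times\{0\}\times\{\zeta\},\qquad K''_\zeta=\{0\}\times S^1\times\{\zeta\},\qquad \zeta^m=t.$$

Consider the map $(w,z):M'\to C$. Its fiber over $(0,\zeta)$ is $K'_\zeta$. Its fiber over a point with $w\ne0$ is the circle $|s|^q=|w|^v$, which is one orbit by (3). As $M'$ is compact, the map identifies $M'/S^1$ with $C$. In the same way $M''/S^1=C$, the fibers being the $K''_\zeta$ and the circles $|s|^p=|w|^u$. In both cases $M'\cap M''$ is the preimage of $\partial C=C\cap\{|w|=1\}$, and the two maps agree on it. Hence $L/S^1$ is the double of $C$.

The function $w$ presents $C$ as an $m$-sheeted cover of the disc. It is totally ramified over the $d$ interior points $w^d=-t$ and unramified elsewhere. So $C$ is connected, and therefore $L$ is too. Moreover $\chi(C)=m-d(m-1)$, so the double has genus $1-\chi(C)=(m-1)(d-1)$. **This proves theorem 3.1.**

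## 4. The Seifert invariants of the boundary.

**Theorem 4.1** (Michel, Pichon and Weber, for $\gcd(m,k,l)=1$). *The Seifert structure of theorem 3.1 has the following invariants.*

1. *The base has genus $g=(m-1)(d-1)$.*
2. *The Euler numbers are $e=m$ and $e_0=m/(pq)$.*
3. *The $m$ leaves $K'_\zeta$ have Seifert pair $(q,\beta')$, where $-p\beta'\equiv1 \pmod q$ and $0\le\beta'<q$. The $m$ leaves $K''_\zeta$ have Seifert pair $(p,\beta'')$, where $-q\beta''\equiv1\pmod p$ and $0\le\beta''<p$. All other leaves are regular.*

**Comment.** Our $p,q$ are the $\bar k,\bar l$ of [MPW1]. The number $r$ of exceptional leaves is $0$ if $k=l$, is $m$ if $k$ is a proper divisor of $l$, and is $2m$ otherwise.

Before giving the proof, we recover the consequences drawn in [MPW1].

**Theorem 4.2.** *The canonical plumbing graph of $L$ is as follows.*

1. *If $k=l=1$, it is a bamboo of $m-1$ vertices with Euler number $-2$, and $L=L(m,m-1)$.*
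2. *If $m=2$, $k=1$ and $l\ge2$, it is a single vertex with genus $0$ and Euler number $-2l$, and $L=L(2l,1)$.*
3. *In all other cases $\pi_1(L)$ is not cyclic, and the graph is a star whose center has genus $(m-1)(d-1)$.*
   - *(a) If $k=l$, the center has Euler number $m$ and there is no branch.*
   - *(b) If $k$ is a proper divisor of $l$, the center has Euler number $0$. There are $m$ branches, each a single vertex with genus $0$ and Euler number $-l/k$.*
   - *(c) If $k$ does not divide $l$, the center has Euler number $-m$. There are $m$ bamboos given by the expansion of $q/(q-\beta')$, and $m$ given by that of $p/(p-\beta'')$.*

**Proof of theorem 4.2.** Theorem 4.1 and (A) give a star with central Euler number $m-r$. It has the form (a), (b) or (c); for (b), note that $p=1$ gives $\beta'=q-1$.

In case 1 the star is one vertex with genus $0$ and Euler number $m$. So $L$ is $L(m,1)$ with reversed orientation, that is $L(m,m-1)$, and $m/(m-1)=[2,\dots,2]$. In case 2 the star is the bamboo $(-l,0,-l)$. The $0$-chain absorption of [N], which replaces $(a,0,b)$ by $(a+b)$, reduces it to $(-2l)$.

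In case 3, either $d>1$, and then $g>0$; or $d=1$ and $k\ge2$, and then $r=2m\ge4$; or $k=1<l$, and then $r=m\ge3$. So the last assertion of (A) applies. **This proves theorem 4.2.**

**Corollary 4.3.** *Suppose that the singularity is not isolated, that is $l\ge2$. Then:*

1. *$L$ is not diffeomorphic to the boundary $\tilde L$ of the normalization.*
2. *$L$ is a lens space exactly when $m=2$ and $k=1$.*
3. *In every other case, no normal surface singularity has $L$ as its oriented boundary.*

**Proof of corollary 4.3.** Assertion 2 is contained in theorem 4.2. In the other cases we have just seen that $g>0$ or $r\ge3$, so assertion 3 follows from (B) and $e_0>0$.

If $\gcd(m,k,l)>1$, the germ is reducible, so $\tilde L$ is disconnected while $L$ is connected. Otherwise $\pi_1(\tilde L)$ is cyclic of order at most $m$, by (C). But $\pi_1(L)$ is either non-cyclic or of order $2l>2=m$. **This proves corollary 4.3.**

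**Proof of theorem 4.1.** The genus is given by theorem 3.1. Outside the $2m$ leaves $K'_\zeta$ and $K''_\zeta$ the action is free, and the function

$$\varphi=\frac{s}{|s|}=\frac{x^uy^v}{|x^uy^v|}$$

satisfies $\varphi(\lambda\cdot P)=\lambda\varphi(P)$, by (3). We apply formula (2) to it.

Over the region $|x^ky^l|<|t|$ of the bidisc, $F$ consists of the $m$ disjoint sheets $z=\zeta\,(1+x^ky^l/t)^{1/m}$, where $\zeta^m=t$. Each sheet is invariant and has $(x,y)$ as holomorphic coordinates. Let $D\subset\mathbf C$ be the closed disc with center $0$ and radius $\delta$, where $0<\delta<|t|$. In these coordinates $K'_\zeta$ and $K''_\zeta$ have the disjoint invariant tubular neighborhoods

$$N'=S^1\times D,\qquad N''=D\times S^1 .$$

They are oriented as parts of the boundary of the bidisc, so both have the product orientation.

In $N'$, the coordinate $x$ turns $q$ times positively along a regular orbit. So $\alpha'=q$, and the meridian disc $\{1\}\times D$ has its complex orientation. On its boundary $\theta\mapsto(1,\delta e^{i\theta})$ we have $\varphi=e^{iv\theta}$. Hence

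$$(\alpha',b')=(q,\ v).$$

In $N''$, the coordinate $y$ turns $p$ times negatively along a regular orbit. So $\alpha''=p$, and the meridian disc $D\times\{1\}$ has the opposite of its complex orientation. On its boundary $\theta\mapsto(\delta e^{-i\theta},1)$ we have $\varphi=e^{-iu\theta}$. Hence

$$(\alpha'',b'')=(p,\ -u).$$

Since $0\le v<q$ and $1\le u\le p$, the remainders are $\beta'=v$ and $\beta''=p-u$. The congruences of the theorem are the equation $qu-pv=1$ read modulo $q$ and modulo $p$. Finally, (1) gives

$$e=m\cdot\frac{v-v}{q}+m\cdot\frac{(p-u)+u}{p}=m,\qquad e_0=m\Big(\frac up-\frac vq\Big)=\frac m{pq}.$$

**This proves theorem 4.1.**

## 5. Examples.

**Example 1.** For $z^{12}-x^5y^{11}$ we have $d=1$ and $11\cdot1-5\cdot2=1$, so the section is $\{xy^2>0\}$. We find $g=0$, $e=12$, twelve leaves with pair $(11,2)$ and twelve with pair $(5,4)$. These are the values in the first example of [MPW1].

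**Example 2.** The germ $z^6-x^{10}y^{15}$ is irreducible, but no two of its exponents are coprime. Here $d=5$ and $3\cdot1-2\cdot1=1$, so the section is $\{xy>0\}$. We find $g=20$, $e=6$ and $e_0=1$, with six leaves of pair $(3,1)$ and six of pair $(2,1)$.

The center of the plumbing graph has genus $20$ and Euler number $-6$. It carries six bamboos $(-2,-2)$ and six bamboos $(-2)$. By (C), the boundary of the normalization is $S^3$.
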